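# Projective small resolutions of nodal threefolds by Castelnuovo's induction

Claude

*Autonomous unpublished manuscript*

## Introduction

An ordinary double point of a complex threefold can be replaced by a projective line in two ways. A projective threefold with $s$ such points therefore has $2^s$ small resolutions, all of them compact complex manifolds. Which of them are projective?

Werner settled this for nodal hypersurfaces in $\mathbb P^4$ and for double solids in his 1987 dissertation [15, Theorems 3.1 and 3.5]. A given small resolution is projective exactly when no nontrivial nonnegative combination of its exceptional curves is nullhomologous. Some small resolution is projective exactly when no single exceptional curve is nullhomologous over $\mathbb Q$. This paper gives an elementary proof of both statements.

Apart from some linear algebra, there are two things to do: turn a cohomology class into a divisor, and turn the divisor into an embedding. The existing proofs use substantial theory for these steps.

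- Werner's first proof rests on Peternell's projectivity criterion for Moishezon threefolds [11] and on Siu's theorem on positive currents [13].
- His most direct proof obtains the divisor from Clemens' study of vanishing cycles and of the algebraicity of $H_4$ [3]. It then constructs a metric of positive curvature, to which Kodaira's embedding theorem applies.
- Today one can also use the general projectivity criteria for algebraic spaces of Kollár [9] and Villalobos-Paz [14]. These rest on Seshadri's criterion and on the minimal model program, respectively.
- The quickest standard route obtains the divisor from the rationality of the singularities and the Leray spectral sequence. It then quotes the theorem that a line bundle ample on the fibres of a proper holomorphic map is relatively ample, which already contains the required embedding statement.

Here both steps are deduced from one short lemma on the blow-up of the nodes: start with a large multiple of an ample divisor, and add back the exceptional divisor one copy at a time. Applied to the zero divisor, the lemma shows that every integral class of degree two on the blow-up is algebraic. Applied to the divisor so obtained, it gives the embedding. The inputs are Serre vanishing, the cohomology of line bundles on $\mathbb P^r$ and $\mathbb P^1\times\mathbb P^1$, the exponential sequence, and GAGA. The proof uses no metrics, currents, Hodge theory, vanishing cycles, higher direct images or ampleness criteria.

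The induction itself is classical. It comes from the proof of Castelnuovo's contraction theorem [7, V.5.7], higher-dimensional versions of which appear in [8] and [1, Proposition 2.4]. The descent along a hyperplane section in Proposition 2.2 is also a standard device. The linear algebra follows Werner: his separation step is Gordan's theorem [4], and the idea of letting a general class choose the resolution is his. The contribution of this paper is the observation that this one induction does all the remaining work.

Chapter I fixes the notation, Chapter II contains the lemma and its two applications, and Chapter III deduces Werner's theorems. Chapter IV is a supplement, not needed for the main result, which recovers his extensions to other threefolds [15, Theorems 11.1 and 11.2].

## I. The setting

Let $V$ be a hypersurface of degree $n$ in $\mathbb P^4(\mathbb C)$, or a double cover of $\mathbb P^3(\mathbb C)$ branched over a surface of even degree $n$. Assume that its only singularities are ordinary double points $P_1,\dots,P_s$, with $s\ge1$. The hyperplane bundle of $\mathbb P^4$ or $\mathbb P^3$ induces an ample line bundle $\mathcal O_V(1)$.

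In analytic coordinates at $P_i$, the equation of $V$ is $z_1z_4=z_2z_3$. The two small resolutions of $P_i$ are the closures of the graphs of $z_3/z_1$ and $z_2/z_1$. A choice at every node gives a *small resolution* $\pi\colon\hat V\to V$, with exceptional curves $L_i\cong\mathbb P^1$. Up to a permutation of the $z_j$, the map $\pi$ has the form
$$(t,u,v)\longmapsto(u,\,v,\,tu,\,tv)$$
near any point of $L_i$, with $L_i=\{u=v=0\}$. We record three facts.

**(a)** The map $\pi$ is an isomorphism away from the $L_i$. At a point of $L_i$, the formula shows that the kernel of $d\pi$ is the tangent line of $L_i$.

**(b)** The *big resolution* $\tilde V$ is the blow-up of $V$ at its nodes. It is a smooth projective threefold, with disjoint exceptional quadrics $Q_i\cong\mathbb P^1\times\mathbb P^1$ of normal bundle $\mathcal O(-1,-1)$. It is also the blow-up $\sigma\colon\tilde V\to\hat V$ along the $L_i$, as one sees by substituting $v=uw$ or $u=vw$ above. Let $A_i$ be a fibre of $Q_i\to L_i$, and let $B_i$ be a line of the other ruling, which $\sigma$ maps isomorphically to $L_i$. Then
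$$Q_i\cdot A_j=Q_i\cdot B_j=-\delta_{ij}.$$
Changing the small resolution at $P_i$ leaves $\tilde V$ unchanged and interchanges $A_i$ and $B_i$.

**(c)** Put $Q=\sum Q_i$, and let $H$ be a divisor on $\tilde V$ representing the pullback of $\mathcal O_V(1)$. Then $mH-Q$ is ample for some $m\geq1$, which we fix. This is the usual reason why blow-ups are projective. If the ideal sheaf of the nodes, twisted by $\mathcal O_V(m-1)$, is globally generated, then its sections embed $\tilde V$ in some $V\times\mathbb P^r$, and $mH-Q$ is the restriction of $\mathcal O(1,1)$.

The following standard results will be used.

1. *Serre's theorems.* If $M$ is an ample divisor and $F$ is any divisor on a smooth projective variety, then for large $k$ the divisor $F+kM$ has no base points and no higher cohomology [7, II.7, III.5.3].
2. A line bundle on $\mathbb P^r$ has no $H^p$ for $0<p<r$. A line bundle on $\mathbb P^1\times\mathbb P^1$ of nonnegative bidegree has no base points and no higher cohomology.
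3. *GAGA and Chow's theorem* [12]. On a projective variety, coherent analytic sheaves and their cohomology agree with the algebraic ones. Compact complex submanifolds of projective space are algebraic.

As in [15], the symbol $\simeq$ denotes equality in rational homology.

## II. Divisors on the big resolution

**Lemma 2.1.** *Let $F$ be a divisor on $\tilde V$ with $F\cdot A_i\ge0$ and $F\cdot B_i\ge0$ for all $i$. For large $k$, the divisor $N=F+kmH$ has no higher cohomology and no base points, and every section of $\mathcal O(N)|_Q$ extends to $\tilde V$.*

*Proof.* Take $k\ge1$ so large that $F_0=F+k(mH-Q)$ has no higher cohomology and no base points. Put $F_j=F_0+jQ$, so that $F_k=N$. For $1\le j\le k$, consider
$$0\to\mathcal O(F_{j-1})\to\mathcal O(F_j)\to\mathcal O(F_j)|_Q\to0 .$$
On $Q_i$, the last term has the nonnegative bidegree
$$(F\cdot A_i+k-j,\ F\cdot B_i+k-j),$$
so it has no higher cohomology and no base points. By induction, none of $F_0,\dots,F_k$ has higher cohomology.

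In particular $H^1(\mathcal O(F_{k-1}))=0$. Hence the sections of $\mathcal O(N)|_Q$ extend, and $N$ has no base points on $Q$. It has none outside $Q$, because $N=F_0+kQ$. ∎

The first application produces divisors.

**Proposition 2.2.** *Every class in $H^2(\tilde V,\mathbb Z)$ is the class of a divisor.*

*Proof.* Let $S\in|H|$ be the preimage of a general hyperplane of $\mathbb P^4$ or $\mathbb P^3$. The hyperplane misses the nodes, so $S$ is a surface in $\mathbb P^3$ or a double plane. In the first case there is an exact sequence
$$0\to\mathcal O_{\mathbb P^3}(j-n)\to\mathcal O_{\mathbb P^3}(j)\to\mathcal O_S(j)\to0 .$$
In the second case, $\mathcal O_S(j)$ pushes forward to $\mathcal O_{\mathbb P^2}(j)\oplus\mathcal O_{\mathbb P^2}(j-n/2)$. Either way, $H^1(\mathcal O_S(j))=0$ for all $j$.

The sequences $0\to\mathcal O((j-1)H)\to\mathcal O(jH)\to\mathcal O_S(j)\to0$ therefore give injections
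$$H^2(\tilde V,\mathcal O)\hookrightarrow H^2(\tilde V,\mathcal O(H))\hookrightarrow H^2(\tilde V,\mathcal O(2H))\hookrightarrow\cdots .$$
By Lemma 2.1 with $F=0$, one of these groups vanishes. Thus $H^2(\tilde V,\mathcal O)=0$. By the exponential sequence and GAGA, every integral class is then the Chern class of an algebraic line bundle, and hence of a divisor. ∎

The second application produces embeddings.

**Proposition 2.3.** *If some divisor $F$ on $\tilde V$ satisfies $F\cdot B_i>F\cdot A_i$ for all $i$, then $\hat V$ is projective.*

*Proof.* After replacing $F$ by $F+\sum_i(F\cdot A_i)Q_i$, we have $F\cdot A_i=0$ and $b_i:=F\cdot B_i>0$. Take $N$ as in Lemma 2.1, and let $\psi\colon\tilde V\to\mathbb P^r$ be the morphism defined by $|N|$.

The bundle $\mathcal O(N)|_{Q_i}$ is the pullback of $\mathcal O_{L_i}(b_i)$, and all its sections extend to $\tilde V$. So $\psi|_{Q_i}$ is the projection to $L_i$, followed by an embedding of $L_i$ as a rational normal curve of degree $b_i$. Consequently $\psi=\varphi\circ\sigma$ for a map $\varphi\colon\hat V\to\mathbb P^r$ which embeds each $L_i$.

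The map $\varphi$ is continuous, because $\sigma$ is a closed surjection. It is holomorphic away from the $L_i$, and hence everywhere by Riemann's extension theorem.

By (a), the only points and tangent vectors that $\pi$ fails to separate lie along a single curve $L_i$, and $\varphi$ separates those. Therefore
$$(\pi,\varphi)\colon\hat V\longrightarrow V\times\mathbb P^r$$
is an injective holomorphic immersion. Since $\hat V$ is compact and $V$ is projective, Chow's theorem shows that $\hat V$ is projective algebraic. ∎

What remains is to find a suitable cohomology class.

## III. The criteria for projectivity

**Theorem 3.1** (Werner). *Let $V$ be a nodal hypersurface in $\mathbb P^4$ or a nodal double solid, and let $\hat V$ be a small resolution. The following conditions are equivalent.*

1. *$\hat V$ is projective algebraic.*
2. *Some divisor $D$ on $\hat V$ satisfies $D\cdot L_i>0$ for all $i$.*
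3. *The only relation $\sum n_iL_i\simeq0$ with rational coefficients $n_i\ge0$ is the trivial one.*

*Proof.* "$1\Rightarrow2$": Take a hyperplane section.

"$2\Rightarrow3$": Intersect the relation with $D$.

"$3\Rightarrow1$": Let $K\subset H_2(\hat V,\mathbb R)$ be the convex hull of the classes $[L_i]$. These classes are rational, so a relation with positive real coefficients among some of them could be approximated by one with positive rational coefficients. Condition 3 therefore gives $0\notin K$.

Choose a Euclidean inner product, and let $p$ be the point of $K$ nearest to $0$. The norm does not decrease as we move from $p$ towards $[L_i]$, so
$$\langle p,[L_i]\rangle\ge\langle p,p\rangle>0 .$$
Approximating the functional $\langle p,\cdot\rangle$ by a rational one and clearing denominators, we obtain $a\in H^2(\hat V,\mathbb Z)$ with $a\cdot L_i>0$ for all $i$.

By Proposition 2.2, $\sigma^*a$ is the class of a divisor $F$. We have $F\cdot A_i=0$ and $F\cdot B_i=a\cdot L_i>0$, so $\hat V$ is projective by Proposition 2.3. ∎

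**Theorem 3.2** (Werner). *Let $V$ be as above, and let $\hat V$ be any one of its small resolutions. Then $V$ has a projective small resolution if and only if $[L_i]\ne0$ in $H_2(\hat V,\mathbb Q)$ for every $i$.*

*Proof.* Suppose that every $[L_i]$ is nonzero. The space $H^2(\hat V,\mathbb Q)$ is not a finite union of hyperplanes, so some $a\in H^2(\hat V,\mathbb Z)$ has $a\cdot L_i\ne0$ for all $i$. By Proposition 2.2, $\sigma^*a$ is the class of a divisor $F$, and $F\cdot A_i\ne F\cdot B_i$ for all $i$. At each node, choose the small resolution that contracts the ruling on which $F$ has the smaller degree. The result is projective by Proposition 2.3.

Conversely, suppose that some small resolution $\hat V'$ is projective, and let $F$ be the pullback to $\tilde V$ of a hyperplane section of $\hat V'$. For each $i$, one of the numbers $F\cdot A_i$ and $F\cdot B_i$ is zero and the other is positive. Let $D=\sigma_*F$, a divisor on the manifold $\hat V$. The difference $\sigma^*D-F$ is a combination of the $Q_j$, so (b) gives
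$$D\cdot L_i=\sigma^*D\cdot(B_i-A_i)=F\cdot(B_i-A_i)\ne0 .$$
Hence $[L_i]\ne0$. ∎

**Remark 3.3.** The proof also recovers the ample divisors of [15, Proposition 3.4]. If $D$ satisfies condition 2, take $F=\sigma^*D$ in Proposition 2.3. The bundles $\varphi^*\mathcal O(1)$ and $\mathcal O(D)\otimes\pi^*\mathcal O_V(km)$ are isomorphic outside codimension two, and hence everywhere by Hartogs' theorem. Since $(\pi,\varphi)$ is an embedding, $\mathcal O(D)\otimes\pi^*\mathcal O_V(t)$ is very ample for all large $t$.

This completes the proof of the main result.

## IV. Other threefolds

We first let $V$ be any projective threefold with only ordinary double points, and let $\mathcal O_V(1)$ be very ample. Facts (a)–(c), Lemma 2.1 and Proposition 2.3 hold unchanged. Proposition 2.2 can fail, but a classical consequence of Hodge theory takes its place. Kollár uses the same fact in [9].

**Lemma 4.1.** *Let $Y$ be a smooth projective threefold and let $a\in H^2(Y,\mathbb Q)$. There is a $\mathbb Q$-divisor $F$ with $F\cdot C=a\cdot C$ for every curve $C\subset Y$.*

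*Proof.* Let $h$ be an ample class, and let $W\subset H^2(Y,\mathbb Q)$ be the span of the divisor classes. By the Lefschetz $(1,1)$-theorem, $W$ consists of the rational classes of type $(1,1)$. By the Hodge index theorem, the form $(x,y)\mapsto x\,y\,h$ is nondegenerate on $W$. So there is an $F\in W$ with $F\,y\,h=a\,y\,h$ for all $y\in W$.

By the hard Lefschetz theorem, multiplication by $h$ maps $W$ onto the rational classes of type $(2,2)$. Thus every curve class has the form $y\,h$ with $y\in W$. For these three theorems, see [6, Chapters 0 and 1]. ∎

**Theorem 4.2.** *Theorems 3.1 and 3.2 hold for every projective threefold with only ordinary double points.*

*Proof.* Their proofs use the divisor of class $\sigma^*a$ only through its degrees on the $A_i$ and $B_i$. In its place, take the $\mathbb Q$-divisor that Lemma 4.1 attaches to $\sigma^*a$ on $\tilde V$, and clear denominators. ∎

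For higher singularities there are no exceptional quadrics to work with. For completeness we include an argument along standard lines, which needs three heavier results.

- *Moishezon's theorem* [10]. A compact complex manifold bimeromorphic to a projective variety becomes projective after finitely many blow-ups with smooth centres.
- *Grauert's direct image theorem.* The direct image of a coherent sheaf under a proper holomorphic map is coherent.
- *Grauert's criterion* ([5]; see also [2, Chapter I, §19]). A line bundle on a compact complex manifold is ample if, on every irreducible closed analytic subset of positive dimension, some positive power of it has a section that vanishes somewhere but not identically.

**Theorem 4.3.** *Let $V$ be a projective threefold with isolated singularities. Let $\pi\colon\hat V\to V$ be a resolution which is an isomorphism over the smooth locus, and suppose that the preimage of the singular locus is a curve with irreducible components $L_1,\dots,L_s$. Then conditions 1–3 of Theorem 3.1 are equivalent.*

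*Proof.* The implications "$1\Rightarrow2\Rightarrow3$" are proved as before.

"$3\Rightarrow2$": The nearest point argument again gives a class that is positive on every $L_i$. It therefore suffices to prove Lemma 4.1 for $\hat V$. By Moishezon's theorem, we need only show that the statement of the lemma passes from $Y$ to $X$ when $\mu\colon Y\to X$ is the blow-up of a point or of a smooth connected curve.

Let $E$ be the exceptional divisor, let $a\in H^2(X,\mathbb Q)$, and let $F$ have the same degrees as $\mu^*a$. Write $\mu^*\mu_*F=F+cE$. Intersecting with a line contracted by $\mu$ gives $c=0$. Every irreducible curve in $X$ is the image of a curve in $Y$, namely its proper transform or a section of the ruled surface $E$. By the projection formula, $\mu_*F$ has the same degrees as $a$.

"$2\Rightarrow1$": Let $\mathcal O_V(1)$ be very ample. The sheaf $\pi_*\mathcal O(D)$ is coherent, so some twist of it by $\mathcal O_V(t)$ is globally generated. Hence $\mathcal M=\mathcal O(D)\otimes\pi^*\mathcal O_V(t)$ has no base points outside the $L_i$. We check Grauert's criterion for $\mathcal M\otimes\pi^*\mathcal O_V(1)$ on an irreducible closed analytic subset $Z$ of positive dimension.

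If $Z$ is one of the $L_i$, the bundle has positive degree on $Z$, so a power of it is very ample there and has the required section. Otherwise, choose a section of $\mathcal M$ that is not identically zero on $Z$, and multiply it by a linear form that vanishes at some point of $\pi(Z)$ but not on all of $\pi(Z)$. ∎
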